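\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HdR}{\mathrm{H}^1_{\mathrm{dR}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title[Ekedahl-Oort types of double covers]{Ekedahl-Oort types of double covers in characteristic $2$ via the cokernel of pullback}
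\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Booher, Groen and Kramer-Miller determined the Ekedahl-Oort type of a $\Z/2\Z$-cover $\pi:Y\to X$ of an ordinary curve in characteristic two, and bounded it for a general base curve. We give a short proof of both results. For any base curve, we show that the cokernel of $\pi^*$ on de Rham cohomology contains an explicit Dieudonn\'e module depending only on the ramification breaks. The ordinary case follows by counting dimensions. The bounds follow by linear algebra, with a better constant when the ramification is small.

2020 MSC primary: 11G20, 14H30, 14H40, 14F40. Secondary: 14G17, 14L15.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic two, and let $\pi:Y\to X$ be a $\Z/2\Z$-cover of smooth, proper, connected curves over $k$. Let $P_1,\dots,P_m$ be its branch points and $d_1,\dots,d_m$ the ramification breaks, which are odd. For a curve $C$, write $g_C$ for the genus, $f_C$ for the $2$-rank, and $l_C=g_C-f_C$. The Riemann-Hurwitz formula and the Deuring-Shafarevich formula \cite{Subrao} say that
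\begin{equation}\label{eq:RHDS}
g_Y=2g_X-1+\sum_{i=1}^m\frac{d_i+1}{2},\qquad f_Y=2f_X-1+m.
\end{equation}
One would like a similar description of the \emph{Ekedahl-Oort type} of $Y$, meaning the group scheme $\Jac(Y)[2]$ up to isomorphism. By Oda \cite[Corollary 5.11]{Oda}, its Dieudonn\'e module $D(\Jac(Y)[2])$ is $\HdR(Y)$ with the operators $F$ and $V$. Such a module is classified by its \emph{final type} $[\nu_1,\dots,\nu_{g_Y}]$, recalled in Section~\ref{ss:final}.

Voloch found the $a$-number of $Y$ when $X$ is ordinary \cite{Voloch}, and Elkin and Pries found the Ekedahl-Oort type when $X=\PP^1$ \cite{EP}. Booher, Groen and Kramer-Miller \cite{BGK} proved a common generalization, together with bounds valid for every $X$. The purpose of this article is to simplify their proofs.

\begin{definition}
Write $M_{\ord}$ for the Dieudonn\'e module of the $2$-torsion of an ordinary elliptic curve. For odd $d\geq1$, write $M_d$ for the polarized Dieudonn\'e module of dimension $d-1$ whose final type is $[0,1,1,2,2,\dots,\floor{(d-1)/4}]$.
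\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{BGK}}]\label{thm:ordinary}
If $X$ is ordinary, there are isomorphisms of Dieudonn\'e modules
\[
D(\Jac(Y)[2])\simeq\HdR(Y)\simeq M_{\ord}^{2g_X-1+m}\oplus\bigoplus_{i=1}^m M_{d_i}.
\]
\end{theorem}

We deduce this from a statement that makes no assumption on $X$.

\begin{theorem}\label{thm:cokernel}
If $m\geq1$, then $\pi^*:\HdR(X)\to\HdR(Y)$ is injective, and its cokernel contains $\bigoplus_{i=1}^m M_{d_i}$ as a Dieudonn\'e submodule.
\end{theorem}

Theorem~\ref{thm:cokernel} also implies the general bounds of \cite[Theorem 6.19]{BGK}. These need more notation and appear as Theorem~\ref{thm:bounds}. For one branch point they take the following form.

\begin{theorem}\label{thm:log}
Let $X$ be arbitrary, and suppose that $\pi$ has a single branch point, with break $d$. Then $f_Y=2f_X$, and the final type of $Y$ satisfies:
\begin{enumerate}
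\item $\nu_l=l$ if $1\leq l\leq f_Y$;
\item $f_Y\leq\nu_l\leq l-1$ if $f_Y<l<f_Y+2l_X$;
\item if $d>1$ and $f_Y+2l_X\leq l\leq g_Y$, then
\[
\left|\nu_l-\left(f_Y+\floor{\frac{l-f_Y}{2}}\right)\right|\leq\lceil\log_2(d-1)\rceil\, l_X .
\]
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.7]{BGK} this bound is proved for $d>4g_X-5$, and with an extra factor $3/2$ for smaller $d$.

\begin{remark}
The theorems of \cite{BGK} are stated over a perfect field and proved over an algebraically closed one. Final types are geometric invariants, so our results apply to covers over any perfect field. The isomorphism with the direct sum in Theorem~\ref{thm:ordinary} must then be read over the algebraic closure, because it need not descend. For example, Frobenius cyclically permutes the ramification points $Q_1,Q_2,Q_3$ of $y^2+y=1/(x^3+x+1)$ over $\mathbf{F}_2$. It therefore moves the $2$-torsion class $Q_1-Q_2$, whereas it fixes the point of order two on any ordinary elliptic curve over $\mathbf{F}_2$.
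\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:background} collects standard facts. In Section~\ref{sec:classes} we prove Theorem~\ref{thm:cokernel}. Near a branch point the cover has an equation $y^2+y=x^d$. We pull back a differential on $X$ with polar part $x^j\,\dd x/x$, and make it a de Rham class by attaching the local primitive $z_j=x^{j-d}y$. Modulo classes from $X$, the action of Frobenius is the identity
\[
z_j^2=z_{2j-d}+x^{2j-d},
\]
which is a multiple of the equation of the cover. The classes are shown to be independent by taking a trace. Theorem~\ref{thm:ordinary} then follows from \eqref{eq:RHDS} in Section~\ref{sec:ordinary}.

Several ingredients are borrowed. The description of de Rham classes by differentials with local primitives, the differentials on $X$, and the computation of $V$ are those of \cite[\S\S2--3]{BGK}, where the use of such differentials is traced to Voloch. Functions of the form $x^{-a}y$, and their squares, were used by Elkin and Pries \cite{EP} to compute $F$ on $\mathrm{H}^1(Y,\cO_Y)$ when $X=\PP^1$. Our contribution is to use these functions as the primitives over an arbitrary base, and to work in the cokernel of $\pi^*$.

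By comparison, the primitives in \cite{BGK} are powers of a uniformizer of $Y$, and $F$ is recovered from $V$ by duality. That route requires a residue formula for the cup product, series expansions on $Y$ with error terms, a correction of the classes to make $F$ and $V$ nilpotent on them, and the calculation of their pairings. None of these steps is needed here.

In Section~\ref{sec:bounds} we prove Theorems~\ref{thm:bounds} and~\ref{thm:log}. Theorem~\ref{thm:cokernel} gives a filtration by Dieudonn\'e submodules, so a single estimate for codimensions replaces the inductive construction of upper and lower bounding spaces in \cite[\S6]{BGK}. We do not revisit the intermediate estimates of that section, or the examples of \cite[\S5]{BGK}.

\begin{remark}
Theorem~\ref{thm:cokernel} is related to two other lines of work. Cais and Ulmer filter the $p$-torsion of the Jacobian of an unramified $\Z/p\Z$-cover by pieces coming from the base \cite{CU}, and announce a study of ramified covers in \cite[\S2]{CU2}. Garnek splits the cohomology of certain $p$-group covers into global and local parts, as representations of the Galois group \cite{Garnek}.
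\end{remark}

\section{Dieudonn\'e modules and de Rham cohomology}\label{sec:background}

\subsection{The \v{C}ech description}

Let $C$ be a curve and $S$ a nonempty finite set of points of $C$. Let $K_Q$ be the completion of $k(C)$ at a point $Q$, and $\cO_Q$ its valuation ring. Cover $C$ by the affine open $C_1=C\setminus S$ and an affine open $C_2\supseteq S$. By \cite[\S5]{Oda} (see also \cite[\S2]{EP}), $\HdR(C)$ is the space of triples $(\omega_1,\omega_2,a)$ with $\omega_i\in\Omega^1(C_i)$, $a\in\cO(C_1\cap C_2)$ and $\omega_1-\omega_2=\dd a$, modulo the triples $(\dd h_1,\dd h_2,h_1-h_2)$ with $h_i\in\cO(C_i)$. The operators $F$ and $V$ send a triple to $(0,0,a^2)$ and $(\cC\omega_1,\cC\omega_2,0)$, where $\cC$ is the Cartier operator.

The entry $\omega_2$ is determined by the other two. Moreover $\cO(C_1\cap C_2)/\cO(C_2)=\bigoplus_{Q\in S}K_Q/\cO_Q$, since $C_2$ is affine. So the classes in $\HdR(C)$ can be written as
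\[
[\omega,(a_Q)_{Q\in S}],\qquad \omega\in\Omega^1(C\setminus S),\quad a_Q\in K_Q,\quad \omega-\dd a_Q\text{ regular at }Q.
\]
Such a class is zero exactly when there is an $h\in\cO(C\setminus S)$ with $\omega=\dd h$ and $h-a_Q\in\cO_Q$ for all $Q\in S$. We have
\begin{equation}\label{eq:FV}
F[\omega,(a_Q)]=[0,(a_Q^2)],\qquad V[\omega,(a_Q)]=[\cC\omega,0].
\end{equation}
These representatives are called $S$-enhanced differentials of the second kind in \cite{BGK}.

\subsection{The local part}

By a Dieudonn\'e module we mean a finite-dimensional $k$-vector space $H$ with a Frobenius-linear operator $F$ and an inverse-Frobenius-linear operator $V$ such that $FV=VF=0$. For $n\gg0$, Fitting's lemma gives a functorial decomposition
\[
H=V^nH\oplus F^nH\oplus(\ker F^n\cap\ker V^n).
\]
We call the last summand the \emph{local part} of $H$. For $H=\HdR(C)$ we denote it by $L_C$. In this case the first two summands have dimension $f_C$. They have bases fixed by $V$ and by $F$ respectively, as $k$ is algebraically closed. Hence
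\begin{equation}\label{eq:fitting}
\HdR(C)\simeq M_{\ord}^{f_C}\oplus L_C,\qquad \dim L_C=2l_C.
\end{equation}

\subsection{Final types}\label{ss:final}

A Dieudonn\'e module $H$ is \emph{polarized} if $\ker F=\im V$, $\ker V=\im F$, and it carries a perfect alternating pairing with $\langle Vv,v'\rangle^2=\langle v,Fv'\rangle$. Both $\HdR(C)$ and $L_C$ are polarized. For a subspace $A$ of a polarized module $H$ we have
\begin{equation}\label{eq:perp}
(VA)^\perp=F^{-1}(A^\perp),\qquad (VH)^\perp=F^{-1}(0)=VH.
\end{equation}
In particular, $VH$ and $\ker V$ have half the dimension of $H$.

A polarized module of dimension $2g$ has a \emph{final filtration}: a complete flag $H_0\subset\dots\subset H_{2g}$ whose set of members is preserved by $V$ and $\perp$, and hence by $F^{-1}$. The integers $\nu_l=\dim VH_l$ depend only on the underlying Dieudonn\'e module, and the \emph{final type} $[\nu_1,\dots,\nu_g]$ determines $H$ up to isomorphism \cite[\S\S5, 9]{Oort}.

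\begin{lemma}\label{lem:Md}
The module $M_d$ has a basis $e_1,\dots,e_{d-1}$ with
\[
Ve_j=\begin{cases}e_{j/2}&j\text{ even},\\0&j\text{ odd},\end{cases}
\qquad
Fe_j=\begin{cases}e_{2j-d}&2j>d,\\0&2j<d.\end{cases}
\]
In particular, $F$ and $V$ are nilpotent on $M_d$.
\end{lemma}

\begin{proof}
Define a module by these formulas. Put $\langle e_i,e_j\rangle=1$ if $i+j=d$, and $0$ otherwise. Both $\langle Ve_i,e_j\rangle$ and $\langle e_i,Fe_j\rangle$ equal $1$ if $i+2j=2d$, and $0$ otherwise. Clearly $\ker F=\im V$ and $\ker V=\im F$, so the module is polarized. The span $W_n$ of $e_1,\dots,e_n$ satisfies
\begin{equation}\label{eq:W}
VW_n=W_{\floor{n/2}},\qquad F^{-1}W_n=W_{\floor{(n+d)/2}},\qquad W_n^\perp=W_{d-1-n}.
\end{equation}
Thus the $W_n$ form a final filtration with $\nu_n=\floor{n/2}$.
\end{proof}

\section{De Rham classes on double covers}\label{sec:classes}

In this section $X$ is arbitrary and $m\geq1$. Let $Q_i$ be the point of $Y$ above $P_i$. We represent classes on $X$ using the set $\{P_i\}$, and classes on $Y$ using $\{Q_i\}$. Since $\pi$ is separable, we may regard functions and differentials on $X$ as functions and differentials on $Y$. A subscript $X$ marks a class on $X$, so that $\pi^*[\omega,(a_i)]_X=[\omega,(a_i)]$.

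\subsection{Constructing the classes}

Fix $i$, and drop it from the notation for the moment. By Artin-Schreier theory $K_Q=K_P(y)$, where $y^2+y$ is an element of $K_P$ with a pole of order $d$. As $d$ is odd, this element is a $d$-th power by Hensel's lemma. Thus
\[
y^2+y=x^d,\qquad \ord_P(x)=-1,\qquad \ord_Q(x)=-2,\qquad \ord_Q(y)=-d.
\]
Put $t=1/x$. Differentiating gives $\dd y=x^d\,\dd x/x=t^{-d-1}\dd t$. Since $\ord_Q(y)$ is odd, $\ord_Q(\dd y)=-d-1$, and so $\ord_Q(\dd t)=d+1$. In particular, $y\,\dd t$ is regular at $Q$.

For $1\leq j\leq d-1$, use Riemann-Roch to choose a differential $\eta_j$ on $X$ that is regular away from $P$ and has polar part $x^j\,\dd x/x=t^{-j-1}\dd t$ at $P$. Set $z_j=x^{j-d}y$, so that $\ord_Q(z_j)=d-2j$. Then
\[
\dd z_j=x^j\,\frac{\dd x}{x}+y\,\dd(t^{d-j}),
\]
and the last term is regular at $Q$. Hence we have a class
\[
\theta_j=[\eta_j,z_j]\in\HdR(Y).
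\]
Here and in the next proof, we display only the primitive at $Q$ (or $P$), and the others are zero.

\subsection{The action of \texorpdfstring{$F$ and $V$}{F and V}}

\begin{lemma}\label{lem:action}
Modulo $\pi^*\HdR(X)$, the classes $\theta_j$ satisfy the same formulas as the $e_j$ in Lemma~\ref{lem:Md}.
\end{lemma}

\begin{proof}
We use \eqref{eq:FV}. The Cartier operator preserves regularity. It sends $x^j\,\dd x/x$ to zero if $j$ is odd, and to $x^{j/2}\,\dd x/x$ if $j$ is even. So if $j$ is odd, $\cC\eta_j$ is regular on $X$, and $V\theta_j=\pi^*[\cC\eta_j,0]_X$. If $j$ is even, $\cC\eta_j-\eta_{j/2}$ is regular on $X$ and $z_{j/2}$ is regular at $Q$, so
\[
V\theta_j=\theta_{j/2}+\pi^*[\cC\eta_j-\eta_{j/2},0]_X.
\]

If $2j<d$, then $z_j$ is regular at $Q$, and $F\theta_j=0$. If $2j>d$, put $n=2j-d$. Then
\[
z_j^2=x^{2j-2d}(y+x^d)=z_n+x^n.
\]
Since $n$ is odd, $\dd(x^n)=x^n\,\dd x/x$, so $[\eta_n,x^n]_X$ is a class on $X$. Therefore
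\[
F\theta_j=[0,z_n+x^n]=\theta_n+\pi^*[\eta_n,x^n]_X.\qedhere
\]
\end{proof}

\subsection{Independence}

We now restore the index $i$, writing $x_i$, $y_i$, $\eta_{i,j}$ and $\theta_{i,j}$.

\begin{lemma}\label{lem:independent}
Suppose that $\pi^*\xi+\sum_{i,j}c_{i,j}\theta_{i,j}=0$, with $\xi\in\HdR(X)$ and $c_{i,j}\in k$. Then $\xi=0$ and all $c_{i,j}=0$.
\end{lemma}

\begin{proof}
Write $\xi=[\omega,(a_i)]_X$. Put $\eta=\sum_{i,j}c_{i,j}\eta_{i,j}$ and $b_i=\sum_jc_{i,j}x_i^{j-d_i}$, and note that $b_i$ vanishes at $P_i$. By hypothesis there is a function $h$ on $Y$, regular away from the $Q_i$, such that
\[
\dd h=\omega+\eta\qquad\text{and}\qquad h+a_i+b_iy_i\in\cO_{Q_i}\quad\text{for all }i.
\]
Let $\sigma$ be the covering involution and $\Tr=1+\sigma$. The trace of an element of $\cO_{Q_i}$ vanishes at $P_i$, because $\sigma$ acts trivially on the residue field. Also $\Tr(a_i+b_iy_i)=b_i$. It follows that $\Tr h$ is regular on all of $X$ and vanishes at $P_1$. So $\Tr h=0$, which means that $h\in k(X)$.

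Nonzero elements of $K_{P_i}$ have even order at $Q_i$, and nonzero elements of $K_{P_i}y_i$ have odd order. Thus a pole of $h+a_i$ cannot cancel against $b_iy_i$, and $h+a_i\in\cO_{P_i}$. Consequently the differential
\[
\eta=(\omega+\dd a_i)+\dd(h+a_i)
\]
on $X$ is regular at $P_i$. Its polar part there is $\sum_jc_{i,j}x_i^j\,\dd x_i/x_i$, so all $c_{i,j}=0$. Now $\omega=\dd h$ and $h+a_i\in\cO_{P_i}$ for all $i$, which says that $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cokernel}]
Send $e_j\in M_{d_i}$ to $\theta_{i,j}$. By Lemma~\ref{lem:action}, this defines a map of Dieudonn\'e modules $\bigoplus_iM_{d_i}\to\HdR(Y)/\pi^*\HdR(X)$. By Lemma~\ref{lem:independent}, both this map and $\pi^*$ are injective.
\end{proof}

\section{Ordinary base curves}\label{sec:ordinary}

Put $N=\bigoplus_iM_{d_i}$. For any $X$, formulas \eqref{eq:RHDS} and \eqref{eq:fitting} give
\begin{equation}\label{eq:dim}
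\dim L_Y=4l_X+\sum_{i=1}^m(d_i-1)=4l_X+\dim N.
\end{equation}
Since $F$ and $V$ are nilpotent on $N$, Theorem~\ref{thm:cokernel} embeds $N$ in the local part of the cokernel of $\pi^*$:
\begin{equation}\label{eq:embed}
N\hookrightarrow L_Y/\pi^*L_X.
\end{equation}
If $m=0$ this holds trivially, as $N=0$.

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
If $X$ is ordinary, then $l_X=0$ and $L_X=0$. By \eqref{eq:dim}, the embedding \eqref{eq:embed} is an isomorphism $N\simeq L_Y$. The theorem follows from \eqref{eq:fitting}, since $f_Y=2g_X-1+m$.
\end{proof}

\section{Bounds for a general base curve}\label{sec:bounds}

\subsection{The setting}

Write $L=L_Y$ and $\lambda=l_X$. Fix a final filtration of $H=\HdR(Y)$. For $r\gg0$, the spaces $U=V^rH$ and $U\oplus L=F^{-r}(0)$ are members of it. The members between them have the form $U\oplus L_n$, where the $L_n$ form a complete flag in $L$ with $\dim L_n=n$. The set of $L_n$ is preserved by $V$ and by $F^{-1}$, with preimages taken in $L$. As $V$ is bijective on $U$,
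\begin{equation}\label{eq:nu}
\nu_l=l\quad(l\leq f_Y),\qquad \nu_{f_Y+n}=f_Y+\dim VL_n\quad(0\leq n\leq\dim L).
\end{equation}
In particular, we have the trivial estimate
\begin{equation}\label{eq:trivial}
|\nu_{f_Y+2\lambda}-(f_Y+\lambda)|\leq\lambda.
\end{equation}

\subsection{Comparing subspaces}

In this subsection assume $m\geq1$, and let $I=\pi^*L_X\simeq L_X$. By \eqref{eq:dim} and \eqref{eq:embed}, there are Dieudonn\'e submodules
\[
I\subseteq K\subseteq L,\qquad K/I=N,\qquad \dim I=\dim L/K=2\lambda.
\]
For a subspace $B\subseteq N$, let $\wt B$ be its preimage in $K$. Then
\begin{equation}\label{eq:lift}
\dim\wt B=\dim B+2\lambda,\qquad \dim V\wt B=\dim VB+\lambda.
\end{equation}
To see the second equality, note that an element of $B$ killed by $V$ lies in $FN$, and so lifts to an element of $FK\subseteq\ker V$. Thus $\wt B\cap\ker V$ surjects onto $B\cap\ker V$. The kernel of this surjection is $I\cap\ker V$, of dimension $\lambda$.

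For subspaces $A,A'\subseteq L$, put $\delta(A,A')=\dim A/(A\cap A')$. This familiar measure of distance increases with $A$, decreases with $A'$, and satisfies the triangle inequality. It does not increase when $V$ or $F^{-1}$ is applied to both arguments. Indeed, $V$ induces a surjection $A/(A\cap A')\to VA/(VA\cap VA')$, and $F$ induces an injection $F^{-1}A/(F^{-1}A\cap F^{-1}A')\to A/(A\cap A')$.

\begin{definition}
A \emph{word with $s$ blocks} is a composite of $s\geq0$ operations on subspaces, alternately of the form $V^n$ and of the form $F^{-n}$, with arbitrary exponents $n\geq0$.
\end{definition}

\begin{proposition}\label{prop:compare}
Let $u$ be a word with $s$ blocks, let $B=u(VN)\subseteq N$, and let $l=f_Y+\dim B+2\lambda$. Then
\[
|\nu_l-(f_Y+\dim VB+\lambda)|\leq(s+1)\lambda.
\]
\end{proposition}

\begin{proof}
For subspaces $A\subseteq L$ and $E\subseteq N$, put $\Delta(A,E)=(\delta(A,\wt E),\delta(\wt E,A))$. We compare such pairs coordinatewise. We have
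\[
\wt{V^nE}=V^n\wt E+I,\qquad \wt{F^{-n}E}=F^{-n}\wt E\cap K.
\]
Adding $I$ enlarges a subspace by at most $2\lambda$ dimensions, and intersecting with $K$ shrinks it by at most $2\lambda$ dimensions. Hence
\begin{equation}\label{eq:step}
\begin{aligned}
\Delta(V^nA,V^nE)&\leq\Delta(A,E)+(0,2\lambda),\\
\Delta(F^{-n}A,F^{-n}E)&\leq\Delta(A,E)+(2\lambda,0).
\end{aligned}
\end{equation}
We also have the starting values
\[
\Delta(L,N)=(2\lambda,0),\qquad\Delta(0,0)=(0,2\lambda),\qquad\Delta(VL,VN)\leq(\lambda,\lambda).
\]
The last holds because $VL$ and $\wt{VN}$ both have dimension $\dim VN+2\lambda$ and contain $V\wt N$, which has dimension $\dim VN+\lambda$ by \eqref{eq:lift}.

Let $A=u(VL)$. We claim that both coordinates of $\Delta(A,B)$ are at most $(s+1)\lambda$. If $s$ is even, there are $s/2$ blocks of each kind, and we apply \eqref{eq:step} starting from $(VL,VN)$. If $s$ is odd, the kind of block applied first occurs $(s+1)/2$ times, and the other kind occurs $(s-1)/2$ times. Since $\im V=F^{-1}(0)$ in both $L$ and $N$, we may lengthen the first block by one letter and start from $(L,N)$ if it is a power of $V$, or from $(0,0)$ if it is a power of $F^{-1}$. In each case \eqref{eq:step} gives the claim.

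Now let $n=\dim\wt B=l-f_Y$. The space $A$ is a member of the flag, so it contains $L_n$ or is contained in it. By the claim, one of $\delta(L_n,\wt B)$ and $\delta(\wt B,L_n)$ is at most $(s+1)\lambda$. These two numbers are equal, as $\dim L_n=\dim\wt B$. Applying $V$ gives $|\dim VL_n-\dim V\wt B|\leq(s+1)\lambda$, and we conclude by \eqref{eq:nu} and \eqref{eq:lift}.
\end{proof}

\subsection{The general bound}

We now translate this into the notation of \cite{BGK}.

\begin{definition}
Let $w=V^{n_s}\bot\cdots\bot V^{n_1}$ be a word in $V$ and $\bot$, with $s\geq1$ and $n_1\geq1$. Define $\phi(d,w)$ by starting from $d-1$ and reading $w$ from right to left, with $V$ acting as $n\mapsto\floor{n/2}$ and $\bot$ as $n\mapsto d-1-n$. Put $\phi(w)=\sum_i\phi(d_i,w)$.
\end{definition}

\begin{theorem}\label{thm:bounds}
For any cover $\pi$ and any such $w$, let $l=f_Y+\phi(w)+2l_X$. Then
\[
|\nu_l-(f_Y+\phi(Vw)+l_X)|\leq(s+1)\,l_X.
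\]
\end{theorem}

\begin{proof}
If $m=0$, this follows from \eqref{eq:trivial}. Otherwise regard $N$ as the orthogonal sum of the $M_{d_i}$, and let $B=w(N)$. By \eqref{eq:W}, $\dim B=\phi(w)$ and $\dim VB=\phi(Vw)$. Write $V^{n_1}N=V^{n_1-1}(VN)$, and use \eqref{eq:perp} to move each $\bot$ to the right until $VN$ absorbs it. This gives $B=u(VN)$ for a word $u$ with $s$ blocks, so Proposition~\ref{prop:compare} applies.
\end{proof}

\begin{remark}
The bound in \cite[Theorem 6.19]{BGK} is the same when $\sum_i(d_i+1)>4g_X-4$. In the remaining case it is $\lceil(3s+2)/2\rceil\,l_X$, which is weaker.
\end{remark}

\subsection{Covers with one branch point}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By \eqref{eq:RHDS}, $f_Y=2f_X$ and $g_Y=f_Y+2\lambda+(d-1)/2$. Parts (1) and (2) follow from \eqref{eq:nu}, since $V$ preserves each $L_n$ and is nilpotent on it.

For (3), let $r=\lceil\log_2(d-1)\rceil\geq1$ and $n=l-f_Y-2\lambda$, so that $0\leq n\leq(d-1)/2$. The case $n=0$ follows from \eqref{eq:trivial}, so assume $n>0$. Then $n=\floor{db/2^r}$ for some integer $b$ with $0<b<2^r$. Indeed, if $2^r=d-1$ we take $b=n$. If $2^r\geq d$, then $\floor{db/2^r}$ climbs from $0$ to $(d-1)/2$ in steps of at most one as $b$ runs from $0$ to $2^{r-1}$.

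Start from $W_0=0$ in $N=M_d$, and read the $r$ binary digits of $b$ from the lowest to the highest. Apply $V$ for each digit $0$ and $F^{-1}$ for each digit $1$. By \eqref{eq:W} and induction, after $q$ steps the index is $\floor{d(b\bmod2^q)/2^q}$, so we end at $W_n$. Just after the first digit $1$, the subspace is $F^{-1}(0)=VN$. Hence $W_n=u(VN)$ for a word $u$ with at most $r-1$ blocks. Proposition~\ref{prop:compare} gives
\[
|\nu_l-(f_Y+\floor{n/2}+\lambda)|\leq r\lambda,
\]
and $\floor{n/2}+\lambda=\floor{(l-f_Y)/2}$.
\end{proof}

\end{document}
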